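\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Localization from almost reducibility]{Arithmetic Anderson localization directly from almost reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

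\begin{abstract}
Ge and You proved that a quasi-periodic long-range operator on $\Z^d$ with cosine potential has Anderson localization for every Diophantine frequency and every Diophantine phase, provided that the dual Schr\"odinger cocycle is almost reducible on the spectrum. We give a short self-contained proof. A weighted form of Gershgorin's argument shows that every polynomially bounded solution decays exponentially. The proof works at one energy and one phase, and needs no reducibility theorem, rotation number or density of states.
\end{abstract}

\maketitle

\section{Introduction}

Let $V(x)=\sum_{k\in\Z^d}\hat V_ke^{2\pi i\la k,x\ra}$ be a real-valued analytic function on $\T^d$. Our subject is the long-range operator
\begin{equation}\label{L}
(L_{V,\alpha,\theta}u)_n=\sum_{k\in\Z^d}\hat V_ku_{n-k}+2\cos2\pi(\theta+\la n,\alpha\ra)u_n,\qquad n\in\Z^d,
\end{equation}
on $\ell^2(\Z^d)$, with frequency $\alpha\in\T^d$ and phase $\theta\in\T$. It is the Aubry dual of
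\begin{equation}\label{H}
(H_{V,\alpha,x}u)_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n,\qquad n\in\Z.
\end{equation}
For $d=1$ and $V(x)=2\lambda^{-1}\cos2\pi x$, \eqref{L} is a multiple of the almost Mathieu operator (AMO).

An operator has {\it Anderson localization} (AL) if its spectrum is pure point and its eigenfunctions decay exponentially. A localization theorem is {\it arithmetic} if both the frequency and the phase are described by explicit conditions. Jitomirskaya \cite{J} proved AL for the supercritical AMO with Diophantine frequency\footnote{We write $|k|=\sum_i|k_i|$ and $\|t\|=\dist(t,\Z)$. The set $DC_d$ consists of those $\alpha$ for which there are $\kappa,\tau>0$ with $\|\la k,\alpha\ra\|>\kappa|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$.} and Diophantine phase\footnote{Given $\alpha$, the set $\Theta$ consists of those $\theta$ for which there are $\gamma,\tau'>0$ with $\|2\theta+\la k,\alpha\ra\|>\gamma(1+|k|)^{-\tau'}$ for all $k\in\Z^d$.}. Bourgain and Jitomirskaya \cite{BJ} did the same for \eqref{L} with $d=1$ and small $V$. Avila, You and Zhou \cite{AYZ} and Jitomirskaya and Kachkovskiy \cite{JK} later obtained localization from reducibility of the dual cocycle. The argument of \cite{JK} applies in every dimension, but only for almost every phase.

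The first arithmetic theorem for all $d$ is due to Ge and You \cite{GY}. To state it, let $\Sigma_{\alpha,V}$ be the spectrum of \eqref{H}, which does not depend on $x$, and put
$$
S_E^V(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix}.
$$
The cocycle $(\alpha,S_E^V)$ is {\it almost reducible with width} $h_*>0$ if there are $B_n\in C^\omega(\T^d,PSL(2,\R))$ such that $V$ and all $B_n$ extend holomorphically to the strip $\max_i|\Im x_i|<h_*$, and $B_n(x+\alpha)^{-1}S_E^V(x)B_n(x)$ tends to a constant uniformly on this strip. No rate of convergence and no bound on $B_n$ is assumed. Let $\mathcal{AR}$ be the set of $E\in\Sigma_{\alpha,V}$ for which this holds with some width.

\begin{Theorem}[Ge--You \cite{GY}]\label{main}
Let $\alpha\in DC_d$ and $V\in C^\omega(\T^d,\R)$. If $\Sigma_{\alpha,V}=\mathcal{AR}$, then $L_{V,\alpha,\theta}$ has Anderson localization for every $\theta\in\Theta$.
\end{Theorem}

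The proof in \cite{GY} constructs eigenfunctions from reducibility at Diophantine rotation numbers. It shows that they are complete for almost every phase by averaging against the density of states. It then reaches all of $\Theta$ by proving that an auxiliary measure, the $\mathcal R$-measure, depends continuously on the phase along homogeneous sets. This requires the eigenfunction estimates of \cite{GYZ1} and continuity of the reducing conjugacies in the energy. The method was developed further in \cite{GYZh,GYZ2,GJ1}. For Schr\"odinger operators on $\Z^d$ at large coupling, Cao, Shi and Zhang \cite{CSZ1,CSZ2} gave another proof by multi-scale analysis.

The purpose of this paper is to prove Theorem \ref{main} without any of these steps. A {\it generalized eigenfunction} is a nonzero polynomially bounded solution of $L_{V,\alpha,\theta}u=Eu$. By Schnol's theorem it suffices to prove part (1) of the following statement, in which
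$$
\delta(\alpha,\theta)=\limsup_{|k|\to\infty}\frac{-\ln\|2\theta+\la k,\alpha\ra\|}{|k|}.
$$

\begin{Theorem}\label{decay}
Let $\alpha\in DC_d$, let $(\alpha,S_E^V)$ be almost reducible with width $h_*$, and let $u$ be a generalized eigenfunction of $L_{V,\alpha,\theta}$ with energy $E$.
\begin{enumerate}
\item If $\theta\in\Theta$, then $\limsup_{|n|\to\infty}|n|^{-1}\ln|u_n|\le-2\pi h_*$.
\item More generally, if $\delta(\alpha,\theta)<2\pi h_*$, then this upper limit is at most $-(2\pi h_*-\delta(\alpha,\theta))$.
\end{enumerate}
\end{Theorem}

The same proof gives the small coupling result of \cite{GY} directly.

\begin{Corollary}\label{small}
Let $\alpha\in DC_d$ and $V\in C^\omega(\T^d,\R)$. For $|\lambda|$ small, depending only on $\alpha$ and $V$, the operator $L_{\lambda V,\alpha,\theta}$ has Anderson localization for every $\theta\in\Theta$.
\end{Corollary}

\begin{Remark}
Part (2) of Theorem \ref{decay} is not needed for Theorem \ref{main}. We include it because it takes little extra work. Its threshold is the one found by Jitomirskaya and Liu \cite{JL} for the AMO, where it is sharp. Ge, You and Zhou \cite{GYZ2} obtained localization up to the corresponding threshold for \eqref{L} with small $V$ in every dimension.
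\end{Remark}

The idea of the proof is the following. The Fourier series of $u$ is a distribution, and it gives a Bloch wave of the cocycle. Conjugate the cocycle close to a constant $\diag(\lambda_1,\lambda_2)$, and look at the site $k$ where the coefficients of the conjugated wave, weighted by $e^{-h|k-n|}$, are largest. At this {\it peak}, $e^{2\pi i(\theta+\la k,\alpha\ra)}$ must be close to $\lambda_1$ or $\lambda_2$. The two Diophantine conditions leave only one such site in the ball $|k|\le2|n|$, and it lies near the origin. So the peak is far from $n$, and $u_n$ is exponentially small. We need only a crude bound on the conjugacy, which we prove by a short induction. The conjugacies are never required to converge.

Several ingredients come from earlier work. Turning an eigenfunction into a Bloch wave of the cocycle is the form of duality used by Puig \cite{P} and by Avila and Jitomirskaya \cite{AJ}. The latter deduce almost reducibility from almost localization, and we go in the opposite direction. The closest precedent for our Lemma \ref{peak} is the rigidity argument of Wang, You and Zhou \cite[Proposition 2.1]{WYZ}, which treats $\ell^2$ eigenfunctions and exactly reducible cocycles and leads to AL for almost every phase. For one-frequency Schr\"odinger operators, Ge and Jitomirskaya \cite{GJ2} combine reducibility with Schnol's theorem in place of a completeness argument, and they also compare phases through Fourier coefficients in an approximately diagonalizing frame. Finally, the bound on the conjugacy (Theorem \ref{quant}) is known in substance \cite{E,Ch,HY}. Our proof of it is a stripped-down form of the usual one: non-resonant terms are eliminated as in \cite{HY,CCYZ}, and a resonance is removed as in \cite{MP,E}. Our contribution is the direct passage from this bound to decay at a prescribed phase, given in Section 3.

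\section{Preliminaries}

Put $\ee(t)=e^{2\pi it}$, so that $|\ee(t)-1|\ge4\|t\|$. For $h\ge0$ and an $r\times r$ matrix function $F(x)=\sum_k\hat F(k)\ee(\la k,x\ra)$, where $r=1$ or $2$, let
$$
|F|_h=\max_a\sum_b\sum_{k\in\Z^d}|\hat F_{ab}(k)|e^{h|k|}.
$$
The functions with $|F|_h<\infty$ form a Banach algebra $\cB_h$ with $|I|_h=1$, and real translations preserve the norm. We drop the index for constant matrices. Vectors in $\C^r$ carry the maximum norm. For $0\le h'\le h$,
\begin{equation}\label{tail}
|F|_{h'}\le e^{-(h-h')N}|F|_h\qquad\text{if }\hat F(k)=0\text{ for all }|k|<N.
\end{equation}
If $h<2\pi h_*$, Cauchy's estimates show that a periodic function holomorphic on the strip of width $h_*$ belongs to $\cB_h$, and that uniform convergence on this strip implies convergence in $\cB_h$.

\subsection{Quasi-periodic cocycles}
We fix a representative of $\alpha$ in $\R^d$ and allow complex conjugacies. For $B$ invertible in $\cB_h$, write
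$$
A^B=B(\cdot+\alpha)^{-1}AB,\qquad K_h(B)=|B|_h|B^{-1}|_h.
$$
Then $A^{BB'}=(A^B)^{B'}$ and $K_h(BB')\le K_h(B)K_h(B')$.

\begin{Lemma}\label{schur}
Let $M$ be a constant $2\times2$ matrix and $0<\eta\le1$. There are a constant matrix $P$ and a diagonal matrix $D$ with the same eigenvalues as $M$ such that $K(P)\le2/\eta$ and $|M^P-D|\le2\eta|M|$.
\end{Lemma}

\begin{proof}
Choose a unitary $Q$ with $Q^{-1}MQ$ upper triangular, and note that $|Q^{\pm1}|\le\sqrt2$. Take $P=Q\diag(1,\eta)$. The second factor multiplies the off-diagonal entry by $\eta$.
\end{proof}

\begin{Lemma}\label{start}
Let $(\alpha,S_E^V)$ be almost reducible with width $h_*$, and let $0<h<2\pi h_*$. There is an invertible constant diagonal matrix $D_*$ such that, for every $\e>0$, some $B$ invertible in $\cB_h$ satisfies $|(S_E^V)^B-D_*|_h\le\e$.
\end{Lemma}

\begin{proof}
The strip in $\C^d$ is simply connected, so $B_n$ lifts to a holomorphic map $\tilde B_n$ into $SL(2,\C)$. There is $\nu\in\{0,1\}^d$ with $\tilde B_n(x+l)=(-1)^{\la\nu,l\ra}\tilde B_n(x)$ for $l\in\Z^d$. Hence $B_n'(x)=\ee(\la\nu,x\ra/2)\tilde B_n(x)$ is periodic and invertible in $\cB_h$. The scalar factor multiplies the conjugated cocycle by $\ee(-\la\nu,\alpha\ra/2)$. Along a subsequence $\nu$ is constant and $(S_E^V)^{B_n'}$ tends in $\cB_h$ to an invertible constant $M$. Apply Lemma \ref{schur} to $M$ with $\eta$ small, and then take $B=B_n'P$ with $n$ large.
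\end{proof}

\subsection{Aubry duality}
A $\C^r$-valued distribution $U$ on $\T^d$ is a Fourier series with $|\hat U(k)|\le C(1+|k|)^s$ for some $C,s\ge0$. Since $1+|k-l|\le(1+|k|)(1+|l|)$, for $h>0$ and $B\in\cB_h$ we have
\begin{equation}\label{temp}
|\widehat{BU}(k)|\le C(U,h)|B|_h(1+|k|)^s.
\end{equation}
By a {\it Bloch wave} of a smooth cocycle $(\alpha,A)$ with {\it exponent} $\theta$ we mean a distribution $U\ne0$ such that
$$
AU=\ee(\theta)U(\cdot+\alpha).
$$

Let $u$ be a generalized eigenfunction of $L_{V,\alpha,\theta}$ with energy $E$, and let $\psi=\sum_ku_k\ee(\la k,x\ra)$. The eigenvalue equation reads
$$
\ee(\theta)\psi(\cdot+\alpha)+\ee(-\theta)\psi(\cdot-\alpha)+V\psi=E\psi.
$$
Therefore
\begin{equation}\label{bloch}
U=\begin{pmatrix}\psi\\ \ee(-\theta)\psi(\cdot-\alpha)\end{pmatrix}
\end{equation}
is a Bloch wave of $(\alpha,S_E^V)$ with exponent $\theta$, and $|\hat U(k)|=|u_k|$.

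\subsection{Spectrum and generalized eigenfunctions}
We need two classical facts, the second being Schnol's theorem \cite{Ber}. Their proofs are recalled in the Appendix.

\begin{Lemma}\label{classical}
{\rm(1)} The spectrum of $L_{V,\alpha,\theta}$ is contained in $\Sigma_{\alpha,V}$.

{\rm(2)} The spectral measures of $L_{V,\alpha,\theta}$ are carried by the set of energies that have a generalized eigenfunction.
\end{Lemma}

\section{Peaks of Bloch waves}

This section contains the main argument, which ends in a criterion for exponential decay. If a cocycle equals $\diag(\lambda_a)$, the $a$-th component of a Bloch wave can only have modes $k$ with $\ee(\theta+\la k,\alpha\ra)=\lambda_a$. Under a perturbation this relation survives approximately at any mode that dominates its neighbours, as in the proof of Gershgorin's theorem. A distribution need not have a largest coefficient, but it has one after we insert a decaying weight.

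\begin{Lemma}\label{peak}
Let $U$ be a Bloch wave of $(\alpha,A)$ with exponent $\theta$ and $|\hat U(k)|=O((1+|k|)^s)$. Let $h>0$, let $B$ be invertible in $\cB_h$, and suppose that $A^B=\diag(\lambda_1,\dots,\lambda_r)+F$ with constants $\lambda_a$ and $F\in\cB_h$. Then for every $n\in\Z^d$ there are $k\in\Z^d$ and an index $a$ such that
\begin{gather}
|\ee(\theta+\la k,\alpha\ra)-\lambda_a|\le|F|_h,\label{peak1}\\
|\hat U(n)|\le C(U,h)K_h(B)(1+|k|)^se^{-h|k-n|}.\label{peak2}
\end{gather}
\end{Lemma}

\begin{proof}
The distribution $W=B^{-1}U$ is a Bloch wave of $(\alpha,A^B)$ with exponent $\theta$. In Fourier coefficients,
\begin{equation}\label{fourier}
\big(\ee(\theta+\la k,\alpha\ra)-\lambda_a\big)\hat W_a(k)=\sum_{b,l}\hat F_{ab}(l)\hat W_b(k-l).
\end{equation}
By \eqref{temp}, the quantity $|\hat W_a(k)|e^{-h|k-n|}$ attains a maximum $w>0$. Fix $(a,k)$ where it does. For all $b$ and $l$,
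$$
|\hat W_b(k-l)|\le we^{h|k-l-n|}\le|\hat W_a(k)|e^{h|l|}.
$$
So the right side of \eqref{fourier} has modulus at most $|F|_h|\hat W_a(k)|$, which gives \eqref{peak1}. Likewise $|\hat W_b(n-l)|\le we^{h|l|}$, so $U=BW$ gives
$$
|\hat U(n)|\le|B|_hw=|B|_h|\hat W_a(k)|e^{-h|k-n|}.
$$
Now \eqref{peak2} follows from \eqref{temp} applied to $B^{-1}U$.
\end{proof}

\begin{Definition}\label{Q}
Let $h>0$. The energy $E$ satisfies {\it condition} $(Q_h)$ if there are $\Lambda,C_0>0$ with the following property. For every large integer $j$ there is $B$, invertible in $\cB_h$, such that $(S_E^V)^B=D+F$, where $D=\diag(\lambda_1,\lambda_2)$ is constant and
$$
\Lambda^{-1}\le|\lambda_1|,|\lambda_2|\le\Lambda,\qquad|F|_h\le e^{-j},\qquad K_h(B)\le e^{C_0j^5}.
$$
\end{Definition}

\begin{Proposition}\label{criterion}
Let $\alpha\in DC_d$ and $\theta\in\Theta$, and let $E$ satisfy $(Q_h)$. Then every generalized eigenfunction $u$ of $L_{V,\alpha,\theta}$ with energy $E$ satisfies $|u_n|\le e^{-h|n|+o(|n|)}$ as $|n|\to\infty$.
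\end{Proposition}

\begin{proof}
Let $U$ be the Bloch wave \eqref{bloch}, and fix $n_0$ with $u_{n_0}\ne0$. Below, $|n|$ is large and the constants $C$ do not depend on $n$. Take $B,D,F$ from $(Q_h)$ with $j=\lceil|n|^{1/10}\rceil$, and put $\e=|F|_h$. We shall use only the bounds
\begin{equation}\label{data}
|D|\le C,\qquad\e\le Ce^{-|n|^{1/10}},\qquad K_h(B)\le e^{C\sqrt{|n|}}.
\end{equation}
In particular $\e$ decays faster than any power of $|n|$.

The constant function $1$ is a Bloch wave with exponent $0$ of the scalar cocycle $\det S_E^V=1$. The function $\det B$ conjugates this cocycle to $\det(D+F)$, and
$$
|\det(D+F)-\lambda_1\lambda_2|_h\le C\e,\qquad K_h(\det B)\le K_h(B)^2.
$$
Apply Lemma \ref{peak} three times: to $U$ at $n$, to $U$ at $n_0$, and to the scalar wave $1$ at $0$. We obtain sites $k,p,q$, in this order, and indices $a,b$ with
\begin{equation}\label{three}
\begin{gathered}
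|\ee(\theta+\la k,\alpha\ra)-\lambda_a|\le\e,\qquad|\ee(\theta+\la p,\alpha\ra)-\lambda_b|\le\e,\\
|\ee(\la q,\alpha\ra)-\lambda_1\lambda_2|\le C\e.
\end{gathered}
\end{equation}
In the last two applications the left side of \eqref{peak2} is a positive constant, namely $|u_{n_0}|$ or $1$. So the three instances of \eqref{peak2} give
\begin{equation}\label{size}
|u_n|\le e^{C\sqrt{|n|}}(1+|k|)^se^{-h|k-n|},\qquad|p|,|q|\le C\sqrt{|n|}.
\end{equation}

Suppose that $k\ne p$ and $|k|\le2|n|$. If $a=b$, then \eqref{three} gives $\|\la k-p,\alpha\ra\|\le\e$ with $0<|k-p|\le3|n|$, contradicting $\alpha\in DC_d$. So $a\ne b$, and $\lambda_a\lambda_b=\lambda_1\lambda_2$. Comparing the product of the first two exponentials in \eqref{three} with the third, we conclude that
\begin{equation}\label{key}
k\ne p,\ |k|\le2|n|\quad\Longrightarrow\quad a\ne b,\ \ \|2\theta+\la k+p-q,\alpha\ra\|\le C\e.
\end{equation}

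Only now do we use $\theta\in\Theta$. It rules out the conclusion of \eqref{key}, because there $|k+p-q|\le3|n|$. Hence $k=p$ or $|k|>2|n|$, and in both cases $|k-n|\ge|n|-o(|n|)$. Since $1+|k|\le(1+|n|)(1+|k-n|)$ and $(1+t)^se^{-ht}$ decreases for large $t$, the first bound in \eqref{size} gives the result.
\end{proof}

\section{Arithmetic Anderson localization}

It remains to check that almost reducibility implies the hypothesis of Proposition \ref{criterion}.

\begin{Theorem}\label{quant}
Let $\alpha\in DC_d$, and let $(\alpha,S_E^V)$ be almost reducible with width $h_*$. Then $E$ satisfies $(Q_h)$ for every $0<h<2\pi h_*$.
\end{Theorem}

We deduce the main results first and prove Theorem \ref{quant} afterwards.

\begin{proof}[Proof of Theorem \ref{decay}(1) and Theorem \ref{main}]
Theorem \ref{decay}(1) follows from Theorem \ref{quant} and Proposition \ref{criterion} by letting $h\uparrow2\pi h_*$.

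Under the hypotheses of Theorem \ref{main}, the spectrum of $L_{V,\alpha,\theta}$ lies in $\mathcal{AR}$ by Lemma \ref{classical}(1). So every generalized eigenfunction with energy in the spectrum decays exponentially. This applies in particular to every $\ell^2$ eigenfunction. By Lemma \ref{classical}(2), the spectral measures are carried by the countable set of eigenvalues, so the spectrum is pure point.
\end{proof}

\subsection{Verification of condition \texorpdfstring{$(Q_h)$}{(Q)}}
Given $D=\diag(\lambda_1,\lambda_2)$ and $\e>0$, call a triple $(a,b,k)\in\{1,2\}^2\times\Z^d$ {\it resonant} if
$$
|\lambda_b\ee(\la k,\alpha\ra)-\lambda_a|<10\e.
$$
Resonant triples have two properties.
\begin{enumerate}
\item[(R1)] The triples $(a,a,0)$ are resonant, and $(a,b,k)$ is resonant if and only if $(b,a,-k)$ is.
\item[(R2)] Let $|\lambda_1|,|\lambda_2|\ge\Lambda^{-1}$ and $\e=e^{-j}$, with $j$ large depending on $\alpha$ and $\Lambda$. If $(a,b,k)$ and $(a,b,k')$ are resonant and $k\ne k'$, then $|k-k'|>j^{11}$.
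\end{enumerate}
The first is immediate. For the second, subtraction gives $\|\la k-k',\alpha\ra\|<5\Lambda e^{-j}$, so $\alpha\in DC_d$ forces $|k-k'|$ to be exponentially large in $j$.

The next lemma removes all non-resonant terms. It is a version of a lemma of Hou and You \cite{HY}; see \cite{CCYZ} for discrete time.

\begin{Lemma}\label{normal}
Let $|F|_h\le\e$. There are $Y,G\in\cB_h$ with $|Y|_h\le1/5$ and $|G|_h\le2\e$ such that $(D+F)^{I+Y}=D+G$, and $\hat G_{ab}(k)=0$ unless $(a,b,k)$ is resonant. Moreover $K_h(I+Y)\le3/2$.
\end{Lemma}

\begin{proof}
Write $Y^+=Y(\cdot+\alpha)$. The equation $(D+F)(I+Y)=(I+Y^+)(D+G)$ is equivalent to
$$
G+Y^+D-DY=F+FY-Y^+G.
$$
The map $Y\mapsto Y^+D-DY$ multiplies $\hat Y_{ab}(k)$ by $\lambda_b\ee(\la k,\alpha\ra)-\lambda_a$. For $Z\in\cB_h$, let $G_Z$ consist of the resonant coefficients of $Z$, and let $Y_Z$ consist of the other coefficients divided by these multipliers. Both are linear in $Z$, and
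$$
G_Z+Y_Z^+D-DY_Z=Z,\qquad|G_Z|_h\le|Z|_h,\qquad|Y_Z|_h\le\frac{|Z|_h}{10\e}.
$$
So it suffices to find a fixed point of $Z\mapsto F+FY_Z-Y_Z^+G_Z$ in the ball $|Z|_h\le2\e$. On this ball $|Y_Z|_h\le1/5$. The map is therefore bounded by $\e+\e/5+2\e/5<2\e$, and its Lipschitz constant is at most $1/10+1/5+1/5=1/2$. The contraction principle gives the fixed point. Finally, the Neumann series gives $K_h(I+Y)\le\frac65\cdot\frac54=\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $\bar h\in(h,2\pi h_*)$ and put $h_j=h+1/j$, so that $h_j-h_{j+1}\ge1/(2j^2)$. Take $D_*$ from Lemma \ref{start} applied with $\bar h$, and choose $\Lambda$ so that the eigenvalues of $D_*$ have moduli in $(\Lambda^{-1},\Lambda)$. For $j\ge j_0$ we construct $B_j$, invertible in $\cB_h$, and constant diagonal matrices $D_j$ such that
\begin{equation}\label{ind}
\begin{gathered}
|(S_E^V)^{B_j}-D_j|_{h_j}\le e^{-j},\\
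\Lambda^{-1}+4e^{-j}\le|\lambda|\le\Lambda-4e^{-j}\quad\text{for both eigenvalues $\lambda$ of $D_j$}.
\end{gathered}
\end{equation}
Here $j_0$ is large, depending only on $\alpha,h,\bar h,\Lambda$ and $D_*$; in particular $h_{j_0}\le\bar h$. Lemma \ref{start} gives \eqref{ind} for $j=j_0$, with $D_{j_0}=D_*$.

Assume \eqref{ind} for some $j\ge j_0$, and put $\e=e^{-j}$. Lemma \ref{normal}, applied in $\cB_{h_j}$, gives $(S_E^V)^{B_j(I+Y)}=D_j+G$, where $|G|_{h_j}\le2\e\le1$ and $G$ has only resonant coefficients. There are two cases.

\smallskip
{\it Case 1: no triple $(1,2,m)$ with $|m|\le j^4$ is resonant.} By (R1) and (R2), $G$ has no modes with $0<|k|\le j^4$. Put $R=I$.

\smallskip
{\it Case 2: some triple $(1,2,m)$ with $|m|\le j^4$ is resonant.} Put $R(x)=\diag(\ee(\la m,x\ra),1)$. Up to constant factors of modulus one, conjugation by $R$ fixes the diagonal entries, shifts the modes of the $(1,2)$ entry by $-m$, and shifts those of the $(2,1)$ entry by $m$. Hence $|G^R|_{h_j}\le e^{\bar hj^4}$. By (R1) and (R2), $G^R$ has no modes with $0<|k|\le j^{11}$.

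\smallskip
In both cases write $(D_j+G)^R=M+G'$, with $M$ constant and $G'$ of mean zero. The matrix $D_j^R$ is constant and diagonal, and its entries have the same moduli as those of $D_j$. So $G'$ is the non-constant part of $G^R$, and \eqref{tail} gives
$$
|G'|_{h_{j+1}}\le\max\big\{e^{-j^2/2},\,e^{\bar hj^4-j^9/2}\big\}=e^{-j^2/2}.
$$
Also $|M-D_j^R|\le|G^R|_0=|G|_0\le2\e$. Thus $|M|\le\Lambda$, and by Gershgorin's theorem each eigenvalue of $M$ is within $2\e$ of an eigenvalue of $D_j^R$. Since $4\e-2\e\ge4e^{-j-1}$, the eigenvalues of $M$ satisfy the second line of \eqref{ind} for $j+1$.

Apply Lemma \ref{schur} to $M$ with $\eta=e^{-2j}$ to obtain $P$ and $D_{j+1}$, and put $B_{j+1}=B_j(I+Y)RP$. Then
$$
|(S_E^V)^{B_{j+1}}-D_{j+1}|_{h_{j+1}}\le2\Lambda e^{-2j}+2e^{2j}e^{-j^2/2}\le e^{-j-1},
$$
which closes the induction. Finally,
$$
K_h(B_{j+1})\le\tfrac32\cdot e^{2hj^4}\cdot2e^{2j}\cdot K_h(B_j),
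$$
so $K_h(B_j)\le e^{C_0j^5}$ for some $C_0$ and all $j\ge j_0$.
\end{proof}

\begin{Remark}
Only one of the conjugacies in the definition of almost reducibility was used. Suppose that these are analytic on strips depending on $n$, while the conjugated cocycles still converge on a fixed strip. Then the same proof gives $(Q_h)$ for some $h>0$, so Theorem \ref{main} also holds with this weaker definition.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{small}]
It suffices to start the induction \eqref{ind} for $S_E^{\lambda V}$, uniformly in $E\in\Sigma_{\alpha,\lambda V}$. For small $\lambda$ we have $|E|\le3$. Then $|S_E^0|\le4$, and the eigenvalues of $S_E^0$ have moduli in $[1/3,3]$. Take $\Lambda=4$ and $0<h<\bar h$ with $|V|_{\bar h}<\infty$. Then $j_0$ can be chosen independently of $E$. Lemma \ref{schur} with $M=S_E^0$ and $\eta=e^{-j_0}/16$ gives
$$
|(S_E^{\lambda V})^P-D|_{\bar h}\le8\eta+2\eta^{-1}|\lambda||V|_{\bar h}\le e^{-j_0}
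$$
for small $\lambda$.
\end{proof}

\subsection{Exponentially resonant phases}
For Theorem \ref{decay}(2) we use one more observation. A second peak at distance $|m|$ from the first reveals a resonance at $m$, and this forces the perturbation to be exponentially small in $|m|$.

\begin{proof}[Proof of Theorem \ref{decay}(2)]
Fix $h<2\pi h_*$ and $\sigma$ with $0<\sigma<h-\delta(\alpha,\theta)$. For large $|n|$ let $j=\lceil|n|^{1/10}\rceil$. Theorem \ref{quant} and Lemma \ref{normal} give $B$ with
$$
(S_E^V)^B=D'+G,\qquad|G|_h\le2e^{-j},\qquad K_h(B)\le e^{C\sqrt{|n|}},
$$
where $D'$ is the diagonal matrix in $(Q_h)$ and $G$ has only resonant coefficients. Resonance refers here to $D'$ and $e^{-j}$. Move the means of the two diagonal entries of $G$ into $D'$, and write the result as $D+F$. Then $|D-D'|\le2e^{-j}$ and $|F|_h\le2e^{-j}$. So \eqref{data} holds with $\sigma$ in place of $h$ and $\e=|F|_\sigma$. The proof of Proposition \ref{criterion} gives \eqref{three}, \eqref{size} and \eqref{key} with the same change.

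Suppose that $|n|^{2/3}\le|k|\le2|n|$, and put $m=k-p$. Then $0<|m|\le3j^{10}$, and $a\ne b$ by \eqref{key}. By \eqref{three}, the entries $\lambda_1',\lambda_2'$ of $D'$ satisfy
$$
|\lambda_b'\ee(\la m,\alpha\ra)-\lambda_a'|\le2\e+2|D-D'|\le8e^{-j}.
$$
Thus $(a,b,m)$, $(b,a,-m)$, $(1,1,0)$ and $(2,2,0)$ are resonant. By (R2), every other resonant triple has a mode of length greater than $j^{11}-|m|\ge|m|$. Hence $\hat F(l)=0$ for $|l|<|m|$, and \eqref{tail} and \eqref{key} give
$$
\|2\theta+\la k+p-q,\alpha\ra\|\le C|F|_\sigma\le Ce^{-(h-\sigma)|m|}.
$$
Since $|p|,|q|\le C\sqrt{|n|}$, we have $|k+p-q|=(1+o(1))|m|\to\infty$. As $h-\sigma>\delta(\alpha,\theta)$, this can occur for only finitely many $n$.

For all other $n$ we have $|k-n|\ge|n|-|n|^{2/3}$, and \eqref{size} gives $|u_n|\le e^{-\sigma|n|+o(|n|)}$ as before. Let $\sigma\uparrow h-\delta(\alpha,\theta)$ and $h\uparrow2\pi h_*$.
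\end{proof}

\section{Appendix}

For completeness we give the standard proof of Lemma \ref{classical}. Write $L=L_{V,\alpha,\theta}$.

(1) Let $u$ be a unit vector in $\ell^2(\Z^d)$, and let $\psi,g\in L^2(\T^d)$ have Fourier coefficients $u$ and $(L-E)u$. For almost every $x$, the sequence $\phi_n=\ee(n\theta)\psi(x+n\alpha)$ satisfies
$$
((H_{V,\alpha,x}-E)\phi)_n=\ee(n\theta)g(x+n\alpha).
$$
Let $\phi^N$ be its truncation to $1\le n\le N$. Truncation creates four boundary terms, each of norm one in $L^2(dx)$. Taking the $L^2(dx)$ norm of the inequality
$$
\dist(E,\Sigma_{\alpha,V})\|\phi^N\|_{\ell^2}\le\|(H_{V,\alpha,x}-E)\phi^N\|_{\ell^2},
$$
we get $\sqrt N\dist(E,\Sigma_{\alpha,V})\le\sqrt N\|(L-E)u\|_{\ell^2}+4$. Letting $N\to\infty$ shows that $L-E$ is bounded below for real $E\notin\Sigma_{\alpha,V}$. Since $L$ is self-adjoint, such $E$ is not in its spectrum.

(2) For a Borel set $X$ put $\mu_{nm}(X)=(\chi_X(L)\delta_m)_n$. Let $w_n=(1+|n|)^d$ and $\mu=\sum_nw_n^{-2}\mu_{nn}$. This is a finite measure, and $\mu(X)=0$ implies $\chi_X(L)=0$. By the Cauchy--Schwarz inequality, $|\mu_{nm}(X)|\le w_nw_m\mu(X)$. So the densities $f_{nm}=d\mu_{nm}/d\mu$ exist, and $\mu$-almost everywhere
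$$
|f_{nm}|\le w_nw_m,\qquad\sum_nw_n^{-2}f_{nn}=1.
$$
The spectral theorem gives $\sum_lL_{nl}\mu_{lm}(X)=\int_XE\,d\mu_{nm}(E)$ for every $X$. Since $L_{nl}$ decays exponentially in $|n-l|$, we may exchange sum and integral. Thus, for $\mu$-almost every $E$, we have $\sum_lL_{nl}f_{lm}(E)=Ef_{nm}(E)$ for all $n$ and $m$. Choose $m$ with $f_{mm}(E)\ne0$. Then $u_n=f_{nm}(E)$ is a generalized eigenfunction with energy $E$. \qed

\end{document}
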